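\documentclass{amsart}
\usepackage{amssymb}
\title[Properly embedded zero mean curvature surfaces]{Topology of properly embedded zero mean curvature surfaces in Lorentz-Minkowski 3-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\HH}{\boldsymbol{H}}
\newcommand{\ee}{\boldsymbol{e}}
\newcommand{\imag}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
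\begin{abstract}
A zero mean curvature surface in Lorentz-Minkowski 3-space $\R^3_1$ can change its causal type while remaining real analytic and properly embedded. In this paper, we determine the finite topological types of such surfaces of mixed type: they are exactly the spheres with an odd number of punctures. We also show, with no assumption on the topology, the curvature or the light-like points, that a properly embedded real analytic zero mean curvature surface in $\R^3_1$ has genus zero or is periodic. In particular, its genus is never finite and positive.
\end{abstract}
\maketitle

\section*{Introduction}
\begingroup
\renewcommand{\theequation}{\arabic{equation}}
Zero mean curvature (ZMC) surfaces in Lorentz-Minkowski 3-space $(\R^3_1;t,x,y)$ may pass from space-like to time-like with no loss of regularity. The usual mechanism is the analytic extension of a maximal surface across a fold singularity (cf.\ \cite{G}, \cite{Kl} and \cite{Fluid}), and it has produced many properly embedded surfaces of mixed type. Among them are the helicoid, Kobayashi's entire graphs \cite{K}, the Jorge-Meeks type surfaces of Fujimori, Kawakami, Kokubu, Rossman, Umehara and Yamada \cite{JM}, and the entire graphs in \cite{Entire} and \cite{KU}. All of these are simply connected. At the other extreme, the triply periodic surfaces in \cite{Triply} have infinite genus. In between lies Akamine's surface (cf.\ \cite{A} and \cite{AUY1})
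\begin{equation}\label{eq:A}
 \bigl((x-t)^2+y^2\bigr)\sinh t+2(x-t)\cosh t=0,
\end{equation}
which is a sphere with three punctures and contains a light-like line.

These examples raise the question of which topological types occur. For minimal surfaces in Euclidean 3-space, every positive genus occurs with three ends \cite{HM}. In $\R^3_1$, the answer is known when the causal type is constant. A properly embedded space-like ZMC surface is a plane by Calabi's theorem \cite{C}, and a time-like one is homeomorphic to a plane by a theorem of Nguyen and Tian \cite{NT} (see also \cite{P}). Fern\'andez and L\'opez \cite{FL} proved uniqueness theorems for maximal surfaces bounded by a single fold curve. We know of no earlier restriction on the topology of surfaces of mixed type.

In this paper, surfaces are connected and real analytic, and their light-like points are allowed to be degenerate. We prove the following.

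\begin{thmA}
Let $M$ be a properly embedded ZMC surface in $\R^3_1$.
\begin{enumerate}
\item If $M$ is not invariant under a non-zero translation, then it is homeomorphic to the complement of a closed discrete subset of $\R^2$.
\item If $M$ has positive genus, then it is invariant under a translation which interchanges the two components of $\R^3_1\setminus M$, and its genus is infinite.
\end{enumerate}
\end{thmA}

\begin{thmB}
A surface of finite topology can be properly embedded in $\R^3_1$ as a ZMC surface of mixed type if and only if it is a sphere with an odd number of punctures. If the causal type is not prescribed, then the annulus is the only further possibility.
\end{thmB}

An example with $2r+1$ ends always contains $r$ lines of degenerate light-like points. So the surfaces of finite topology obtained only by extending fold singularities, as in \cite{JM}, are properly embedded only when they are simply connected (Corollary \ref{cor:lines}). We also show that a properly embedded ZMC surface never changes type across a light-like line (Proposition \ref{prop:line}), although non-proper examples which do so are given in \cite{Line} and \cite{AUY2}.

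The proofs start from the classical description of a ZMC surface as a translation surface of two complex null curves. Continuing these curves analytically, we find that all components of the space-like part are translates of each other. If $M$ is not periodic, this allows us to deform it into a graph over a planar domain. All ends but one then turn out to be tubes, which occur in pairs as in \eqref{eq:A}. Conversely, we attach any number of such pairs to a simply connected surface. Real analyticity is used essentially, and we make no claim for surfaces which are only smooth.
\endgroup

\section{Preliminaries}\label{sec:1}

The metric $-dt^2+dx^2+dy^2$ of $\R^3_1$ is extended complex bilinearly to $\C^3$, and $\imag=\sqrt{-1}$.

\begin{definition}
A \emph{properly embedded ZMC surface} is a connected real analytic $2$-dimensional submanifold $M$, closed in $\R^3_1$, whose mean curvature vanishes at every point that is not light-like. It is of \emph{mixed type} if it has both space-like and time-like points, and is \emph{periodic} if $M+c=M$ for some $c\ne0$. A surface has \emph{finite topology} if it is homeomorphic to a closed surface with finitely many points removed.
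\end{definition}

From now on, $M$ is a properly embedded ZMC surface.

\begin{lemma}\label{lem:cont}
Let $F$ be a real analytic map of a connected manifold $N$ into $\R^3_1$. If $F$ maps a non-empty open set into $M$, then $F(N)\subset M$. In particular, if $M$ and $M+c$ have an open piece in common, then $M+c=M$.
\end{lemma}
\begin{proof}
Let $z$ lie in the closure of the interior of $F^{-1}(M)$. Then $F(z)\in M$, since $M$ is closed. The pull-back of a local analytic defining function of $M$ vanishes on an open subset of a connected neighborhood of $z$, and hence on the whole neighborhood. So the interior of $F^{-1}(M)$ is closed. For the last assertion, take for $F$ the inclusions of $M\pm c$.
\end{proof}

Let $\psi$ be a local parametrization of $M$, extended holomorphically to a ball in $\C^2$, and let $B$ be the determinant of its first fundamental form. Near a point where $B\ne0$ there are holomorphic null coordinates $(u,v)$, in which the ZMC equation reads $\psi_{uv}=0$. Thus
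\[
 \psi=\tfrac12\bigl(\Gamma_+(u)+\Gamma_-(v)\bigr),
\]
where $\Gamma_\pm$ are holomorphic null immersions into $\C^3$. We call their germs the \emph{generating curves} at the point. They are unique up to order, translation and change of parameter. At a time-like point of $M$ they can be taken real. At a space-like point they can be taken conjugate to each other, and then each of $\Re\Gamma_\pm$ parametrizes $M$.

We set $\ee(\theta):=(1,\cos\theta,\sin\theta)$. A holomorphic null immersion $\Gamma=(\Gamma_0,\Gamma_1,\Gamma_2)$ whose tangent direction is not constant satisfies
\begin{equation}\label{eq:W}
 d\Gamma=\Bigl(1,\frac{g+g^{-1}}2,\frac{g-g^{-1}}{2\imag}\Bigr)d\Gamma_0
\end{equation}
for a non-constant meromorphic function $g$. Where $g=e^{\imag\theta}$, this reads $d\Gamma=\ee(\theta)d\Gamma_0$. The map $\Re\Gamma$ is a space-like conformal immersion except at the points where $|g|=1$, which we call \emph{singular}.

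We recall the extension across a fold (cf.\ \cite{G}, \cite{Kl} and \cite{Fluid}). Let $\gamma$ be a real analytic curve in $\R^3_1$ such that
\begin{equation}\label{eq:null}
 \gamma'(\theta)=\rho(\theta)\ee(\theta),\qquad \rho(\theta)\ne0 .
\end{equation}
Then
\begin{equation}\label{eq:fold}
 \Psi_\gamma(a,b):=\tfrac12\bigl(\gamma(a+\sqrt b)+\gamma(a-\sqrt b)\bigr)
\end{equation}
is a real analytic ZMC immersion near $b=0$, because its partial derivatives there are $\gamma'$ and $\gamma''/2$. It is time-like for $b>0$. For $b<0$, it is space-like and equals $\Re\gamma(a+\imag\sqrt{-b})$. A point of $M$ is called a \emph{fold point} if it corresponds to $b=0$ in a parametrization of this form.

Near a point with non-horizontal tangent plane, $M$ has a Lorentzian normal vector field of the form $(\kappa,\cos\phi,\sin\phi)$, where $\kappa$ and $\phi$ are real analytic functions on $M$. On the other hand, for all $u,v\in\C$, the vector
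\begin{equation}\label{eq:n}
 n(u,v):=\Bigl(\cos\frac{v-u}2,\ \cos\frac{u+v}2,\ \sin\frac{u+v}2\Bigr)
\end{equation}
is orthogonal to $\ee(u)$ and $\ee(v)$. Comparing the two, we obtain the following lemma (cf.\ \cite{NT} and \cite{P} for time-like surfaces).

\begin{lemma}\label{lem:meet}
Let $\alpha$ and $\beta$ be real analytic curves on open intervals $I$ and $J$, with $\alpha'=\rho_1\ee$ and $\beta'=\rho_2\ee$, where $\rho_1$ and $\rho_2$ have no zeros. Suppose that $F(u,v):=\frac12(\alpha(u)+\beta(v))$ maps a non-empty open subset of $I\times J$ into $M$. Then $\rho_1(u)=\rho_2(v)$ whenever $v-u\in2\pi\Z$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:cont}, $F(I\times J)\subset M$. The vector $n(u,v)$ is normal to $M$ at $F(u,v)$ if $v-u\notin2\pi\Z$, and hence for all $(u,v)$ by continuity. So $\phi\circ F-(u+v)/2$ is locally constant. Differentiation gives
$\rho_1(u)\,d\phi(\ee(u))=1=\rho_2(v)\,d\phi(\ee(v))$, and the assertion follows.
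\end{proof}

By the Jordan-Brouwer theorem, $\R^3_1\setminus M$ has two components $W^+$ and $W^-$. Let $\nu=(\nu_0,\nu')\in\R\times\R^2$ be the \emph{Euclidean} unit normal of $M$ pointing into $W^+$. A point is space-like, light-like or time-like according as $|\nu_0|$ is greater than, equal to or less than $|\nu'|$. Away from the critical points of $t|_M$, we define the tangent vector field
\begin{equation}\label{eq:V}
 V:=\bigl(1,\,-\nu_0\nu'/|\nu'|^2\bigr).
\end{equation}
It satisfies $dt(V)=1$, is bounded on the set of points which are not space-like, and is a null vector at each light-like point.

\begin{proposition}\label{prop:nospace}
If $M$ has no space-like points, then it is homeomorphic to a plane or an annulus.
\end{proposition}
\begin{proof}
The field $V$ is bounded and hence complete. Its flow identifies $M$ with $(M\cap\{t=0\})\times\R$.
\end{proof}

\section{The space-like part of $M$}\label{sec:2}

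In Sections \ref{sec:2}--\ref{sec:5}, except in the proof of Theorem A, \emph{we assume that $M$ has a space-like point and is not a plane}. By analyticity, the light-like points are then nowhere dense and no open piece of $M$ is planar. The critical points of $t|_M$ are space-like, and $t$ is a non-constant harmonic function near them. So they are isolated, have negative index, and are not local extrema.

\begin{definition}
A \emph{generator} of $M$ is a holomorphic null immersion $\Gamma$ of a connected Riemann surface into $\C^3$, with non-constant tangent direction, such that $\Re\Gamma$ takes values in $M$.
\end{definition}

By Lemma \ref{lem:cont}, any analytic continuation of a generator as an immersion is again a generator. The next lemma says that the only singularities of generators are folds.

\begin{lemma}\label{lem:fold}
Let $z_0$ be a singular point of a generator $\Gamma$. Then $\theta$ is a local coordinate at $z_0$, and $d\Gamma=\rho(\theta)\ee(\theta)\,d\theta$ with $\rho$ real and non-zero for real $\theta$. In particular, $d\Gamma$ is real along the singular set, and $\Re\Gamma(z_0)$ is a fold point.
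\end{lemma}
\begin{proof}
Set $f=\Re\Gamma$. The vector $n(\theta,\bar\theta)$ is normal to $M$ at $f$ where $\theta$ is not real, and hence at all points near $z_0$. So $\phi\circ f-\Re\theta$ is constant. At a singular point we have $df=\ee(\theta)\Re d\Gamma_0$, and therefore
\[
 d\theta=d\phi(\ee(\theta))\,d\Gamma_0 .
\]
Thus $d\Gamma_0/d\theta$ is real at the singular points $z\ne z_0$ near $z_0$. It follows that all branches of $\{\Im\theta=0\}$ at $z_0$ lie in the set $\{\Im\Gamma_0=\Im\Gamma_0(z_0)\}$. This set is a regular curve, since $d\Gamma_0(z_0)\ne0$. Hence $d\theta(z_0)\ne0$, and $\rho:=d\Gamma_0/d\theta$ has the stated properties.

The restriction $\gamma$ of $f$ to real $\theta$ satisfies \eqref{eq:null}, and $\Psi_\gamma$ takes values in $M$ for $b<0$. By Lemma \ref{lem:cont}, $\Psi_\gamma$ parametrizes a neighborhood of $f(z_0)$ in $M$.
\end{proof}

Let $M^*$ be the set of space-like points and fold points of $M$. It is a surface with boundary, and its interior is the space-like part. By Lemma \ref{lem:fold}, the real part of a generator takes values in a single component of $M^*$. Passing to the conjugate curve replaces $g$ by $1/\bar g$, so we may choose the generating curves with $|g|<1$. Then $M^*$ becomes a bordered Riemann surface, on which $g$ and $d\Gamma$ are globally defined and holomorphic. Near the boundary, $\theta$ is a conformal coordinate and $M^*$ corresponds to $\Im\theta\ge0$.

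\begin{proposition}\label{prop:trans}
Each generating curve at a point of $M$ has a translate which is a generator. Any two components of the space-like part of $M$ differ by a translation which preserves $M$.
\end{proposition}
\begin{proof}
Fix a component $S$ of $M^*$. Call a germ of a holomorphic null immersion \emph{good} if some translate of it is a generator whose real part lies in $S$. If an immersion of a connected Riemann surface has one good germ, then all of its germs are good, by Lemmas \ref{lem:cont} and \ref{lem:fold}.

Let $\psi$ be a local parametrization of $M$, extended to a ball $U\subset\C^2$. By the last remark, the set of points at which both generating curves are good is open and closed in $U\setminus\{B=0\}$. The latter set is connected, being the complement of a proper complex analytic subset. Now both generating curves are good at the interior points of $S$. Since $M$ is connected and its non-light-like points are dense, a chain of parametrizations shows that they are good at every non-light-like point.

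In particular, each space-like point $P$ has a neighborhood in $M$ which is contained in $S+c$ for some $c\in\R^3_1$. Then $M+c=M$ by Lemma \ref{lem:cont}, and $S+c$ is the component of $M^*$ containing $P$.
\end{proof}

\section{Light-like points of $M$}\label{sec:3}

We use the coordinates $p:=t+x$ and $q:=t-x$, in which the metric is $-dp\,dq+dy^2$. Let $P$ be a light-like point. After a translation and a rotation about the $t$-axis, $P$ is the origin and its null direction is $\ee(0)$. Near $P$, the surface is then a graph $q=\Phi(p,y)$ with $d\Phi(0,0)=0$, which we parametrize by $\psi(p,y)$. We set
\[
 \Delta:=\Phi_y^2+4\Phi_p,\qquad
 \lambda_\pm:=\tfrac12\bigl(\Phi_y\pm\sqrt\Delta\bigr),\qquad
 Z:=\partial_p+\tfrac12\Phi_y\partial_y .
\]
The graph is time-like where $\Delta>0$ and space-like where $\Delta<0$. Its null directions are $dy/dp=\lambda_\pm$, which correspond to $\ee(\theta_\pm)$ with $\theta_\pm:=2\arctan\lambda_\pm$. The ZMC equation is $\Phi_{pp}+\Phi_y\Phi_{py}-\Phi_p\Phi_{yy}=0$, which is equivalent to
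\begin{equation}\label{eq:transport}
 Z\Delta=\Phi_{yy}\Delta .
\end{equation}
So the light-like points near $P$ form the integral curve of $Z$ through $P$. This is a null curve, along which $\Delta$ vanishes to a constant order $k\ge1$. If $k\ge2$, then $Z\Phi_y=\Delta_y/4=0$ on the curve, so the curve is the $p$-axis. (This is Klyachin's line theorem \cite{Kl} in the analytic case.) Light-like points with $k\ge2$ are called \emph{degenerate}.

Consequently, the light-like points form a closed $1$-dimensional submanifold of $M$. We call its components the \emph{light-like curves}. Each of them is a null curve, on which $t$ is a diffeomorphism onto $\R$. Its parts $t\ge h$ and $t\le h$ are called \emph{upper} and \emph{lower halves}.

In the coordinates $(p,q,y)$, the decomposition of $d\psi$ into its null parts is
\[
 d\psi=(1,\lambda_+^2,\lambda_+)\frac{dy-\lambda_-dp}{\sqrt\Delta}
       -(1,\lambda_-^2,\lambda_-)\frac{dy-\lambda_+dp}{\sqrt\Delta}.
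\]
We restrict this to $p=0$, and regard $\Delta$ and $\lambda_\pm$ as functions of $y$. The generating curves at the points $\psi(0,y)$, $y\ne0$, are then given in the coordinates $(t,x,y)$ by
\begin{equation}\label{eq:gen}
 d\Gamma_\pm=\ee(\theta_\pm)\,\omega_\pm,\qquad
 \omega_\pm:=\pm(1+\lambda_\pm^2)\frac{dy}{\sqrt\Delta}.
\end{equation}
By Proposition \ref{prop:trans}, suitable primitives $\Gamma_\pm$ are generators on the universal cover of a punctured disc in the complex $y$-plane. In particular, $\lambda_\pm$ are not constant.

\begin{proposition}\label{prop:line}
If $k=1$, then $P$ is a fold point. Otherwise $k=2$, and $M$ is time-like on both sides of the light-like line through $P$. In this case the following hold for real $y$ near $0$.
\begin{enumerate}
\item For the real analytic branch of $\sqrt\Delta$ with the sign of $y$, the functions $\theta_+$ and $-\theta_-$ have the sign of $y$.
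\item $\omega_\pm=\rho_\pm(\theta_\pm)\,d\theta_\pm$, where $\rho_\pm$ are meromorphic near $0$ and have simple poles at $0$.
\end{enumerate}
\end{proposition}
\begin{proof}
The case $k=1$ is known (cf.\ \cite{G} and \cite{Kl}), and can be seen as follows. Put $\xi=\sqrt\Delta$, so that $y$ is an analytic function of $\xi^2$. By \eqref{eq:gen}, $\Gamma_\pm=\Gamma(\pm\xi)$ for a holomorphic immersion $\Gamma$ with real coefficients and $\Gamma(0)=0$, and $\psi(0,y)=\frac12(\Gamma(\xi)+\Gamma(-\xi))$. For imaginary $\xi\ne0$, this is a space-like point and equals $\Re\Gamma(\xi)$. So $\Gamma$ is a generator, and Lemma \ref{lem:fold} applies at $\xi=0$.

Suppose that $k\ge2$. The functions $\lambda_\pm$ are convergent power series in $y^{1/2}$ which vanish at $0$. We first claim that
\begin{equation}\label{eq:sign}
 \lambda_+\lambda_-<0\quad\text{for small real $y$ with $\Delta(y)>0$.}
\end{equation}
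Otherwise, on one side of $y=0$, the functions $\theta_\pm$ are real and have the same sign. They are monotone in the same sense and sweep out overlapping intervals. By \eqref{eq:gen}, the densities $\omega_\pm/d\theta_\pm$ then have opposite signs, which contradicts Lemma \ref{lem:meet}.

Next we write the leading terms as $\lambda_\pm\sim a_\pm y^{m_\pm}$ and $\sqrt\Delta\sim by^{k/2}$. If $a_\pm e^{\imag m_\pm\sigma}$ is real, then there is an arc tending to $0$ in the direction $\arg y=\sigma$ on which $\lambda_\pm$ is real. By Lemma \ref{lem:fold}, $\omega_\pm$ is real along this arc. Letting $y\to0$, we obtain
\begin{equation}\label{eq:real}
 a_\pm e^{\imag m_\pm\sigma}\in\R\quad\Longrightarrow\quad b\,e^{\imag(k/2-1)\sigma}\in\R .
\end{equation}
Suppose that $k>2$. Comparing $\sigma$ with $\sigma+\pi/m_\pm$, we see that $(k/2-1)/m_\pm$ is a positive integer, so $m_\pm<k/2$. Since $\lambda_+-\lambda_-=\sqrt\Delta$, both $\lambda_\pm$ have the same leading term as $\Phi_y/2$, which has real coefficient. Then \eqref{eq:real} with $\sigma=0$ shows that $b$ is real. So $\Delta>0$ and $\lambda_+\lambda_->0$ for small $y>0$, contradicting \eqref{eq:sign}.

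Hence $k=2$, and $b$ is real by \eqref{eq:real}. Thus $\Delta>0$ on both sides, $\lambda_\pm$ are real analytic in $y$, and (1) follows from \eqref{eq:sign}. To prove (2), choose a real coordinate $z$ such that $\theta_\pm=\pm z^m$, and write $\omega_\pm=\sum_{j\ge0}c_jz^{j-1}dz$, where $c_0\ne0$. By Lemma \ref{lem:fold}, this form is real along the rays $\arg z=0$ and $\arg z=\pi/m$. So $c_j=0$ unless $m$ divides $j$, which proves (2).
\end{proof}

Thus each light-like curve is either a \emph{fold curve}, which can be parametrized as in \eqref{eq:null}, or a \emph{degenerate line}. Moreover, $M^*$ is closed in $M$.

\begin{corollary}\label{cor:flow}
The flow of $V$ preserves the causal type, and is complete on the set of points which are not space-like. Every simple closed curve in $M\cap\{t=h\}$ contains a space-like point.
\end{corollary}
\begin{proof}
The first assertion holds because $V$ is tangent to the light-like curves and is bounded on the closed set in question. If a closed level curve had no space-like points, then its orbit would be an open and closed subset of $M$ without space-like points, contrary to our assumption.
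\end{proof}

\section{Genus of $M$}\label{sec:4}

\begin{proposition}\label{prop:graph}
Suppose that $\nu_0>0$ at all space-like points. Then there exist a continuous function $\tau\colon\R^2\to[-\infty,\infty]$ and a diffeomorphism of $\R^3_1$ onto $\R\times\R^2$, preserving $t$, which maps $W^-$ onto $\{t<\tau\}$ and maps $M$ onto the graph of $\tau$ over the domain $\Omega:=\{|\tau|<\infty\}$. In particular, $M$ has genus zero.
\end{proposition}
\begin{proof}
We have $\nu_0\ge-1/\sqrt2$ everywhere on $M$. Extend $2\nu'$ to a bounded smooth map $X'\colon\R^3_1\to\R^2$, and set $X:=(1,X')$. On $M$, the Euclidean inner product of $X$ and $\nu$ is
\[
 \nu_0+2(1-\nu_0^2)>0 .
\]
So an integral curve of $X$ can meet $M$ only by crossing from $W^-$ to $W^+$, and meets it at most once. Since $X$ is complete and $dt(X)=1$, its flow gives a diffeomorphism onto $\R\times\R^2$ which preserves $t$ and takes $X$ to $\partial_t$. Let $\tau(z)$ be the height at which the line $\R\times\{z\}$ meets $M$, with $\tau(z)=\pm\infty$ if the line lies in $W^\mp$. Then $\tau$ is continuous, because $W^\pm$ are open.
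\end{proof}

\begin{definition}
An end of $M$ is a \emph{tube} if it has a closed annular neighborhood on which $t$ is proper and which contains a half of a light-like curve. The tube is \emph{upper} or \emph{lower} according as $t$ tends to $+\infty$ or $-\infty$.
\end{definition}

\begin{proposition}\label{prop:ends}
Under the assumption of Proposition \ref{prop:graph}, all ends of $M$, with at most one exception, are tubes.
\end{proposition}
\begin{proof}
Let $D\subset\R^2$ be a closed Jordan domain with $\partial D\subset\Omega$, and suppose that $\tau=+\infty$ at some point of $D$. Take $h>\max_{\partial D}\tau$, and let $M_D$ be the part of $M$ over $D$ on which $t\ge h$. The function $t$ is proper on $M_D$.

We claim that $M_D$ contains a light-like point. If not, each of its components is space-like or time-like. A time-like component would contain a closed level curve, which is impossible by Corollary \ref{cor:flow}. So $M_D$ is space-like. Let $U\subset W^-$ correspond to $\{(t,z)\,;\,z\in D,\ h\le t<\tau(z)\}$. Its boundary in $\{t>h\}$ lies in $M_D$. Since $\nu_0>0$, a past-directed time-like segment can cross $M_D$ only from $W^+$ to $W^-$. So such a segment starting in $U$ stays in $U$ down to the height $h$. Since $U$ has points of arbitrarily large height, the bounded set $U\cap\{t=h\}$ contains arbitrarily large discs. This contradiction proves the claim.

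It follows that $M_D$ contains an upper half of a light-like curve. Only finitely many light-like curves meet $M_D$, because each of them crosses the compact set $M_D\cap\{t=h\}$ transversally. Any finitely many components of $\{\tau=+\infty\}\cap D$ can be enclosed in disjoint Jordan domains in $D$ with boundaries in $\Omega$. Applying the claim to each of these domains, we see that there are only finitely many such components. The same holds for $\{\tau=-\infty\}\cap D$.

The ends of $M$ correspond to the components of $(\R^2\cup\{\infty\})\setminus\Omega$. Each component not containing $\infty$ lies in some $D$ as above, so it is isolated. We can therefore choose $D$ to contain no other component, and the part of $M$ over $D$ shows that the end is a tube.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Proposition \ref{prop:nospace}, we may assume that $M$ has a space-like point and is not a plane. If $\nu_0$ has constant sign on the space-like part, we may assume that it is positive. Then $M$ has genus zero and at most one non-isolated end, by Propositions \ref{prop:graph} and \ref{prop:ends}. By the classification of open surfaces \cite{R}, $M$ is homeomorphic to the complement of a closed discrete subset of $\R^2$.

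If $\nu_0$ takes both signs on the space-like part, then Proposition \ref{prop:trans} gives a translation which preserves $M$ and reverses $\nu$. This translation interchanges $W^+$ and $W^-$. Finally, if a periodic surface contains a compact subsurface of genus one, then it contains infinitely many disjoint translates of that subsurface.
\end{proof}

\section{Ends of $M$}\label{sec:5}

\subsection{Outline}
We show that the number of ends is odd when $M$ has finite topology. The periodic case is easy, and we treat it first. In the non-periodic case, we show that the upper and lower tubes are in one-to-one correspondence, and then that one end is not a tube.

\begin{lemma}\label{lem:periodic}
If $M$ is periodic and has finite topology, then it is simply connected.
\end{lemma}
\begin{proof}
Let $M+c=M$ with $c\ne0$. Suppose that $M/\Z c$ is compact. Then a non-zero linear function $\ell$ with $\ell(c)=0$ attains a maximum on the closed set $M^*$. The maximum point has the form $\Re\Gamma(z_0)$, where $\Gamma$ is a generator defined on a disc about $z_0$. The harmonic function $\ell(\Re\Gamma)$ then has an interior maximum and is constant. So $M$ is a plane, a contradiction.

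Hence $M/\Z c$ is non-compact, and its fundamental group is free. The group $\pi_1(M)$ is a finitely generated normal subgroup of infinite index in it, and is therefore trivial by Schreier's theorem.
\end{proof}

\subsection{Pairs of tubes}
In this subsection, $M$ is not periodic. Then $M^*$ is connected by Proposition \ref{prop:trans}, so the results of Section \ref{sec:4} apply.

\begin{lemma}\label{lem:turn}
Let $\gamma\colon(a,b)\to M$ be a fold curve, parametrized as in \eqref{eq:null}. Then $\frac12(\gamma(u)+\gamma(v))\in M$ for all $u,v\in(a,b)$, and $b-a\le2\pi$.
\end{lemma}
\begin{proof}
The first assertion follows from \eqref{eq:fold} and Lemma \ref{lem:cont}. If $b-a>2\pi$, then Lemma \ref{lem:meet} gives $\gamma(u+2\pi)=\gamma(u)+c$ on an interval. Here $c\ne0$, since $t$ is monotone on $\gamma$. By \eqref{eq:fold} and Lemma \ref{lem:cont}, we get $M+c=M$, a contradiction.
\end{proof}

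\begin{proposition}\label{prop:pair}
An upper tube contains the upper halves of exactly three light-like curves, namely two fold curves $\gamma_\pm$ and a degenerate line $L$. The lower halves of these curves lie in a single lower tube.

Moreover, the part of $M^*$ in each of these two tubes is conformally a punctured half-disc, and $g$ extends holomorphically to the puncture. When both punctures are filled in, $\gamma_-$ and $\gamma_+$ form a boundary circle along which $\arg g$ increases by $4\pi$.
\end{proposition}
\begin{proof}
\emph{Step 1: the level curves.}
Since $t$ has no local extrema, each sufficiently high regular level set in the tube is a single essential circle. There are no critical points between two such circles, because all indices are negative. So the tube is a union of circles $C_h\subset\{t=h\}$ ($h\ge h_0$), which are carried to each other by the flow of $V$. Each $C_h$ contains light-like points, finitely many in number, and contains a space-like point by Corollary \ref{cor:flow}. Let $J_h\subset C_h$ be the closure of a space-like arc between consecutive light-like points, chosen consistently with the flow. By Proposition \ref{prop:line}, its endpoints are fold points. They are distinct, since a fold point has a time-like side.

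\emph{Step 2: the space-like half-strip.}
Set $A:=\bigcup_{h\ge h_0}J_h\subset M^*$. The function $\Im\Gamma_0$ is constant on the two fold edges of $A$ and is strictly monotone on each $J_h$. We may assume that its range is $[-\pi\mu,0]$, where $\mu>0$. Then $\zeta:=\exp(-\Gamma_0/\mu)$ maps $A$ conformally onto a punctured upper half-disc.

By reflection, $g$ extends to the punctured disc, and $|g|=1$ exactly on the real axis. By Lemma \ref{lem:turn}, each value of modulus one is taken at most twice. So $\zeta=0$ is not an essential singularity, by Picard's theorem. Hence $g$ is holomorphic at $0$ with $|g(0)|=1$, and $g'(0)\ne0$ because $\{|g|=1\}$ has only one branch. After a rotation about the $t$-axis, $g=e^{\imag\theta}$ for a coordinate $\theta$ vanishing at $\zeta=0$. Then $d\Gamma=\rho(\theta)\ee(\theta)\,d\theta$, where $\rho$ has a simple pole at $0$ with residue $-\mu$. The edges of $A$ lie on two fold curves
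\[
 \gamma_-\colon(a,0)\to M,\qquad \gamma_+\colon(0,b)\to M,\qquad \gamma_\pm'=\rho\ee .
\]
This defines $\rho$ on $(a,b)$. It is positive on $(a,0)$ and negative on $(0,b)$.

\emph{Step 3: the adjacent time-like arcs.}
For $h\ge h_0$ and $s\ge0$, define $u\le v$ by $t(\gamma_-(u))=h-s$ and $t(\gamma_-(v))=h+s$, and set
\[
 w_h(s):=\tfrac12\bigl(\gamma_-(u)+\gamma_-(v)\bigr)\in C_h .
\]
Then $w_h'(s)=\frac12(\ee(v)-\ee(u))$ has Euclidean length $\sin\frac{v-u}2$. For $s>0$, this length is positive by Lemma \ref{lem:turn}, and $w_h(s)$ is a time-like point. So $w_h$ moves monotonically along the time-like arc of $C_h$ adjacent to $\gamma_-$, and has finite length. Since $(u,v)\to(a,0)$ as $s\to\infty$, this forces $a=-2\pi$. In the same way, $b=2\pi$.

By \eqref{eq:n}, the limit $P_h$ of $w_h(s)$ has normal vector $n(-2\pi,0)=-\ee(0)$. So $P_h$ is light-like, and is the other endpoint of the arc. The points $P_h$ lie on one light-like curve $L$. Its direction $\ee(0)$ does not depend on $h$, so $L$ is a degenerate line.

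\emph{Step 4: crossing $L$.}
We apply Proposition \ref{prop:line} at $P_h$ for some $h>h_0$. On the side of $L$ found in Step 3, the generating curves are $\gamma_-(u)$ and $\gamma_-(v)$, with $u$ slightly greater than $-2\pi$ and $v$ slightly less than $0$. So the two functions $\rho_\pm$ of that proposition are $\rho(\theta)$ and the continuation of $\rho(\theta-2\pi)$. In particular, $\rho$ extends meromorphically across $-2\pi$, with a simple pole there.

Both angles $\theta_\pm$ change sign across $L$. So the other side of $L$ contains an open piece of the form
\begin{equation}\label{eq:other}
 \tfrac12\bigl(\alpha(u)+\gamma_+(v)\bigr),
\end{equation}
where $\alpha'=\rho\ee$ on an interval $(-2\pi-\epsilon,-2\pi)$. Since $\gamma_+$ is defined on $(0,2\pi)$, Lemma \ref{lem:meet} gives $\rho(u)=\rho(u+4\pi)$ on that interval. Thus $\rho$ extends to a $4\pi$-periodic meromorphic function on a strip $|\Im\theta|<\delta$, with no zeros and with simple poles exactly at $2\pi\Z$.

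It follows that $\alpha(u)=\gamma_+(u+4\pi)+2c$ for a constant $c$. By Lemma \ref{lem:turn}, the piece \eqref{eq:other} lies in $M+c$, so $c=0$ by Lemma \ref{lem:cont}. Hence, by Step 3 for $\gamma_+$, this piece lies on the time-like arcs adjacent to $\gamma_+$. We conclude that $C_h$ consists of $J_h$, two time-like arcs and the point $P_h$.

\emph{Step 5: the lower tube.}
Let $K_h$ be the closure of $C_h\setminus J_h$. By Corollary \ref{cor:flow}, the flow of $V$ defines $K_h$ for all $h\in\R$. It is an arc without space-like points which joins $\gamma_-$ to $\gamma_+$ and crosses $L$.

The map $f=\Re\int\rho\ee\,d\theta$, which parametrizes $A$ near $\theta=0$, continues to $\{0\le\Im\theta<\delta\}\setminus2\pi\Z$ and takes values in $M$. The difference $f(\theta+4\pi)-f(\theta)$ is constant, and vanishes by Lemma \ref{lem:cont} because $M$ is not periodic. So $f$ traces $\gamma_+$ on $(0,2\pi)$ and $\gamma_-$ on $(2\pi,4\pi)$.

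The residue $\mu'$ of $\rho$ at $2\pi$ is positive, since $\rho<0$ on $(0,2\pi)$. Hence $t\circ f=\mu'\log|\zeta'|$ for a real local coordinate $\zeta'$ centered at $2\pi$. For all sufficiently negative $h$, the image of the semicircle $|\zeta'|=e^{h/\mu'}$ is a regular space-like level arc joining the endpoints of $K_h$. Together with $K_h$, it forms a circle, and these circles sweep out a lower tube. The last assertions of the proposition follow from the parametrization by $\theta\in\R/4\pi\Z$.
\end{proof}

The reflection $t\mapsto-t$ gives the corresponding statement for lower tubes. So the tubes are grouped into pairs, each consisting of the two tubes which share a degenerate line.

\begin{theorem}\label{thm:odd}
Let $M$ be a properly embedded ZMC surface of finite topology which has a space-like point. Then $M$ is a sphere with an odd number of punctures.
\end{theorem}
\begin{proof}
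The genus is zero by Theorem A. A plane has one end, so by Lemma \ref{lem:periodic} we may assume that $M$ is not periodic. Let $2r$ be the number of tubes. By Proposition \ref{prop:ends}, the number of ends is $2r$ or $2r+1$.

Suppose that it is $2r$, so that all ends are tubes. By Proposition \ref{prop:pair}, $M^*$ becomes a compact bordered Riemann surface with $r$ boundary circles when $2r$ points are added. By the argument principle, $g$ has $2r$ zeros, counted with multiplicity. Since $d\Gamma$ is holomorphic and has no zeros on $M^*$, \eqref{eq:W} shows that $d\Gamma_0$ has the same zeros as $g$. So the indices of the critical points of $t$ add up to $-2r$. The gradient of $t$ is transversal to the level circles in the tubes, and the Poincar\'e-Hopf theorem gives $\chi(M)=-2r$. But $\chi(M)=2-2r$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:lines}
A properly embedded ZMC surface of mixed type with finite topology and $2r+1$ ends contains $r$ degenerate lines. In particular, it is simply connected if it has no degenerate light-like points.
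\end{corollary}
\begin{proof}
If $r\ge1$, then the surface is not periodic and has $r$ pairs of tubes.
\end{proof}

\section{Surfaces with $2r+1$ ends}\label{sec:6}

Fix $r\ge1$, and let $\HH$ be the upper half-plane. Proposition \ref{prop:slit} in the appendix provides real numbers $a_1<\dots<a_r$, horizontal slits $\sigma_j=[w_j-\epsilon,w_j+\epsilon]\subset\HH$ with disjoint projections to $\R$, and a holomorphic function $Y$ on
\[
 D:=\HH\setminus(\sigma_1\cup\dots\cup\sigma_r).
\]
We set $G:=dY/dw$, and near $\sigma_j$ we use the coordinate $\zeta$ defined by
\begin{equation}\label{eq:zeta}
 w=w_j+\frac\epsilon2\bigl(\zeta+\zeta^{-1}\bigr),\qquad|\zeta|\ge1 .
\end{equation}
The function $Y$ has the following properties.
\begin{enumerate}
\item[(Y1)] $Y-Y_0$ extends holomorphically across $\R\cup\{\infty\}$ and is real there, where $Y_0:=w^2/2-\sum_{k=1}^r\log(w-a_k)$.
\item[(Y2)] For each $j$, the function $Y$ extends holomorphically across $|\zeta|=1$, its imaginary part is constant on this circle, and $y_j(s):=\Re Y|_{\zeta=e^{\imag s}}$ satisfies $y_j'(0)<0<y_j'(\pi)$.
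\item[(Y3)] $\Im G>0$ on $D$.
\item[(Y4)] $G^2dw$ has no periods on $D$.
\end{enumerate}

\subsection{Analytic extension of $f_r$}
In the coordinates $(p,q,y)$ of Section \ref{sec:3}, we define
\[
 f_r:=\Re\Bigl(\int G^2dw,\ w,\ Y\Bigr)\colon D\longrightarrow\R^3_1 .
\]
The vector $(G^2,1,G)$ is null. So $f_r$ is a single-valued space-like ZMC immersion, by (Y3) and (Y4).

The \emph{boundary arcs} of $D$ are the $r+1$ components of $\R\setminus\{a_1,\dots,a_r\}$ and the $2r$ open sides of the slits. Across each of them, $G$ extends holomorphically, and it is real on the arc. By (Y3), $dG/dw$ is positive on the real axis and on the upper sides of the slits, and is negative on the lower sides. So the restriction $\gamma$ of $f_r$ to a boundary arc satisfies \eqref{eq:null} after a change of parameter. By \eqref{eq:fold}, $f_r$ extends analytically across the arc to the \emph{wing}
\[
 \tfrac12\bigl(\gamma(u)+\gamma(v)\bigr)\qquad(u<v),
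\]
where $u$ and $v$ run over the arc. The wing is a time-like ZMC immersion, because $G$ is injective on the arc.

We now show that the two wings of a slit $\sigma_j$ join analytically along a line. On $\zeta=e^{\imag s}$, we have
\[
 G^2dw=-\frac{y_j'(s)^2}{\epsilon\sin s}\,ds .
\]
This form has simple poles at $\zeta=1$ and $\zeta=-1$, with residues $-\mu$ and $\mu'$, where $\mu,\mu'>0$. The imaginary part of its period around $\sigma_j$ is $\pi(\mu'-\mu)$, so $\mu=\mu'$ by (Y4). Using (Y4) again, we see that
\begin{equation}\label{eq:p}
 \int G^2dw-\mu\log\frac{\zeta+1}{\zeta-1}
\end{equation}
is single-valued and holomorphic near $|\zeta|=1$. Hence, on this circle,
\[
 f_r=\beta(s)+\mu\log\bigl|\cot(s/2)\bigr|\,\partial_p ,
\]
where $\beta$ is a real analytic $2\pi$-periodic curve. For $(\xi,l)\in[-1,1]\times\R$, we set
\begin{gather*}
 s_1:=2\arctan(\xi e^{-l}),\qquad s_2:=\pi-2\arctan(\xi e^{l}),\\
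 \Psi_j(\xi,l):=\tfrac12\bigl(\beta(s_1)+\beta(s_2)\bigr)+\mu l\,\partial_p .
\end{gather*}
For $\xi\ne0$, we have $\cot(s_1/2)\cot(s_2/2)=e^{2l}$. So $\Psi_j$ parametrizes the two wings for $0<\xi<1$ and $-1<\xi<0$, and the two fold curves for $\xi=\pm1$. For $\xi=0$, it parametrizes a light-like line $L_j$. There $\partial_l\Psi_j=\mu\partial_p$, and the $y$-component of $\partial_\xi\Psi_j$ is
\[
 e^{-l}y_j'(0)-e^{l}y_j'(\pi)<0 .
\]
Thus $\Psi_j$ is a real analytic immersion along $\xi=0$ as well.

Let $N_r$ be the surface obtained from $D$ and its boundary arcs by attaching the $r+1$ wings along the real axis and the $r$ strips $[-1,1]\times\R$. We have obtained a real analytic ZMC immersion of mixed type
\[
 \tilde f_r\colon N_r\longrightarrow\R^3_1 .
\]
The surface $N_r$ is connected and has finite topology. Since $\chi(D)=1-r$ and each strip lowers the Euler characteristic by one, $\chi(N_r)=1-2r$.

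\subsection{Properness and embeddedness of $\tilde f_r$}

\begin{proposition}\label{prop:proper}
The map $\tilde f_r$ is proper.
\end{proposition}
\begin{proof}
It suffices to consider each of the finitely many closed pieces of $N_r$. A divergent sequence in the union of $D$ and its boundary arcs has a subsequence tending to a tip of a slit, to some $a_k$, or to $\infty$. In the first case $|p|\to\infty$ by \eqref{eq:p}, and in the second case $y\to+\infty$ by (Y1). In the third case, $y\to-\infty$ by (Y1) if $q=\Re w$ stays bounded.

On each boundary arc in $\R$, the function $\Re Y$ is proper and bounded below. So $y$ is proper on the closure of the corresponding wing. Finally, each $\Psi_j$ is proper because $\beta$ is bounded.
\end{proof}

\begin{proposition}\label{prop:inj}
The map $\tilde f_r$ is injective.
\end{proposition}
\begin{proof}
We fix $q_0\in\R$ and compare the values of $y$ at the points of $N_r$ with $q=q_0$. In $D$, these are the points with $\Re w=q_0$. Since $\partial y/\partial(\Im w)=-\Im G<0$, the function $y$ strictly increases as we descend this half-line. This remains true if the half-line passes through a tip of a slit, where $y$ is continuous.

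On a boundary arc, we write $y=\eta(q)$, so that $\eta''=dG/dw$. The points of its wing with $q=q_0$ satisfy
\[
 y=m(d):=\tfrac12\bigl(\eta(q_0+d)+\eta(q_0-d)\bigr)\qquad(d>0).
\]
On the real axis, $\eta$ is strictly convex. So $m$ is strictly increasing, and $y$ continues to increase when the half-line enters the wing at its foot.

The half-line meets at most one slit. Suppose that it crosses $\sigma_j$ at an interior point, and set $d_0:=\epsilon-|q_0-\Re w_j|$. Let $\eta_+,m_+$ belong to the upper side, and $\eta_-,m_-$ to the lower side. Then $\eta_+$ is strictly convex and $\eta_-$ is strictly concave. So $y$ maps the points with $q=q_0$ in the two wings bijectively onto
\[
 \bigl(\eta_+(q_0),\,m_+(d_0)\bigr)\quad\text{and}\quad\bigl(m_-(d_0),\,\eta_-(q_0)\bigr),
\]
respectively. The functions $\eta_\pm$ agree at the tips, so $\eta_+\le\eta_-$ and $m_+(d_0)\le m_-(d_0)$. Thus the two intervals are disjoint, and lie between the values taken above and below the slit. The line $L_j$ occurs only for $q_0=\Re w_j$. On it, $y$ equals $m_+(\epsilon)=m_-(\epsilon)$, which belongs to neither interval.

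Hence two distinct points of $N_r$ have the same $(q,y)$ only if they lie on the same line $L_j$, on which $p$ is injective.
\end{proof}

\begin{theorem}\label{thm:exist}
For each $r\ge1$, the image of $\tilde f_r$ is a properly embedded ZMC surface of mixed type, homeomorphic to a sphere with $2r+1$ punctures.
\end{theorem}
\begin{proof}
By Propositions \ref{prop:proper} and \ref{prop:inj}, $\tilde f_r$ is a proper embedding. The genus of $N_r$ is finite, so it is zero by Theorem A. The number of ends is therefore $2-\chi(N_r)=2r+1$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The restrictions follow from Theorem \ref{thm:odd} and Proposition \ref{prop:nospace}. The helicoid is of mixed type and has one end, and Theorem \ref{thm:exist} gives all other odd numbers of ends. The cylinder $(x-t)^2+y^2=1$ is a properly embedded ZMC annulus (cf.\ \cite{A} and \cite{AUY1}).
\end{proof}

\appendix
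\section{A holomorphic function on a slit domain}

We construct the function used in Section \ref{sec:6}. The boundary conditions are met by a form of Schwarz's alternating method. The periods are then removed by placing small slits near the zeros of $Y_0''$. This second step is in the spirit of Traizet's balancing method for minimal surfaces \cite{T}.

\begin{proposition}\label{prop:slit}
For each $r\ge1$, there exist real numbers $a_1<\dots<a_r$, slits $\sigma_j=[w_j-\epsilon,w_j+\epsilon]\subset\HH$ with disjoint projections to $\R$, and a holomorphic function $Y$ on $D$ satisfying {\rm(Y1)--(Y4)}.
\end{proposition}
\begin{proof}
We take $a_k=kT$ with $T$ large, and set $G_0:=Y_0'=w-\sum_k(w-a_k)^{-1}$. Then $\Im G_0>0$ on $\HH$. As $T\to\infty$, we have $G_0'(a_j+z)\to1+z^{-2}$. So we can fix $T>2$ such that $G_0'$ has a simple zero $b_j$ with $|b_j-a_j-\imag|<1/8$ for each $j$. The discs $B_j:=\{|w-b_j|<1/2\}$ lie in $\HH$ and have disjoint projections to $\R$. Choose $0<\delta\le1/8$ such that $b_j$ is the only zero of $G_0'$ in $\{|w-b_j|\le\delta\}$. We let $w_j$ vary in this disc and let $\epsilon$ be small. All estimates below are uniform in $(w_1,\dots,w_r)$.

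\emph{Conditions {\rm(Y1)} and {\rm(Y2)}.}
Let $\zeta_j(w)$ be the coordinate \eqref{eq:zeta} on $\C\setminus\sigma_j$. A bounded holomorphic function $R$ on $B_j$ has an expansion
\[
 R=c_0(R)+\sum_{n\ge1}c_n(R)\bigl(\zeta_j^n+\zeta_j^{-n}\bigr)
\]
near $\sigma_j$. Cauchy's estimate on $|\zeta_j|=1/(2\epsilon)$ and Taylor's formula give
\begin{equation}\label{eq:cn}
 |c_n(R)|\le(2\epsilon)^n\|R\|,\qquad c_1(R)=\frac\epsilon2R'(w_j)+O(\epsilon^3)\|R\| ,
\end{equation}
where $\|R\|$ is the supremum norm. We define
\[
 H_jR:=\sum_{n\ge1}\bigl(\overline{c_n(R)}-c_n(R)\bigr)\zeta_j^{-n}.
\]
This function is holomorphic outside $\sigma_j$ and vanishes at $\infty$. Outside $B_j$ we have $|\zeta_j|\ge3/(8\epsilon)$, so $|H_jR|=O(\epsilon^2)\|R\|$ there.

We write $h^*(w):=\overline{h(\bar w)}$. By the contraction principle, the system
\[
 R_j=Y_0+\sum_{k\ne j}H_kR_k+\sum_k(H_kR_k)^*\quad\text{on }B_j\qquad(j=1,\dots,r)
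\]
has a unique solution in bounded holomorphic functions. The solution depends continuously on $(w_1,\dots,w_r)$, and $\|R_j-Y_0\|=O(\epsilon^2)$. We set
\[
 h_j:=H_jR_j,\qquad Y:=Y_0+\sum_j(h_j+h_j^*).
\]
Then (Y1) holds. Near $\sigma_j$, with $c_n:=c_n(R_j)$ and $\zeta:=\zeta_j$, we have
\begin{equation}\label{eq:Y}
 Y=R_j+h_j=c_0+\sum_{n\ge1}\bigl(c_n\zeta^n+\overline{c_n}\,\zeta^{-n}\bigr).
\end{equation}
This series converges for $2\epsilon<|\zeta|<1/(2\epsilon)$, and $\Im Y$ is constant on $|\zeta|=1$. Set $\kappa_j:=G_0(w_j)$. By \eqref{eq:cn},
\[
 y_j'(s)=-\epsilon\Im(\kappa_je^{\imag s})+O(\epsilon^2),
\]
which proves (Y2).

\emph{Condition {\rm(Y3)}.}
By \eqref{eq:cn} and \eqref{eq:Y},
\[
 G=\frac{\kappa_j\zeta^2-\overline{\kappa_j}+O(\epsilon)}{\zeta^2-1}
 \qquad\bigl(\tfrac12\le|\zeta|\le2\bigr).
\]
As a map into the Riemann sphere, $G$ is therefore $C^1$-close to $(\kappa_j\zeta^2-\overline{\kappa_j})/(\zeta^2-1)$ on $1\le|\zeta|\le3/2$. The latter map is locally biholomorphic and sends $|\zeta|>1$ into $\HH$. Both maps send the unit circle into $\R\cup\{\infty\}$. Hence $\Im G>0$ for $1<|\zeta|\le3/2$ when $\epsilon$ is small. Also $\Im G\ge\Im(G-G_0)$, and the right-hand side tends to $0$ at $\R\cup\{\infty\}$. The minimum principle now gives (Y3).

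\emph{Condition {\rm(Y4)}.}
Let $\Pi_j$ be the period of $G^2dw$ around $\sigma_j$. The form $(R_j')^2dw$ is holomorphic on $B_j$, and $(h_j')^2=O(w^{-4})$ at infinity, so neither term contributes to $\Pi_j$. Using \eqref{eq:cn} for $R_j$, and for $R_j'$ on a slightly smaller disc, we obtain
\begin{align*}
 \Pi_j=2\oint R_j'\,dh_j&=-8\pi\sum_{n\ge1}n\,c_n(R_j')\Im c_n(R_j)\\
 &=-2\pi\epsilon^2\bigl(G_0'(w_j)\Im G_0(w_j)+O(\epsilon^2)\bigr).
\end{align*}
On the product of the discs $|w_j-b_j|\le\delta$, the map
\[
 (w_1,\dots,w_r)\longmapsto\bigl(G_0'(w_j)\Im G_0(w_j)\bigr)_{j=1,\dots,r}
\]
has exactly one zero, which is interior and non-degenerate. By the invariance of the Brouwer degree, $(\Pi_1,\dots,\Pi_r)$ has a zero for every sufficiently small $\epsilon$. For this choice of $w_1,\dots,w_r$, condition (Y4) holds.
\end{proof}

\end{document}
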